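\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\def\H{\mathcal{H}}
\def\E{\mathcal{E}}
\def\U{\mathcal{U}}
\def\gf{\mathfrak{g}}
\def\kf{\mathfrak{k}}
\def\lf{\mathfrak{l}}
\def\pf{\mathfrak{p}}
\def\qf{\mathfrak{q}}
\def\spec{\operatorname{spec}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Sl{\operatorname{Sl}}
\def\la{\langle}
\def\ra{\rangle}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Domains of holomorphy via tensor powers]
{Domains of holomorphy for irreducible unitary representations via tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

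Let $G$ be a connected non-compact simple Lie group with maximal compact
subgroup $K$, and let $(\pi,\H)$ be an irreducible unitary representation
of $G$. The orbit map
$$f_v: G\to\H,\ \ g\mapsto \pi(g)v$$
of a $K$-finite vector $v$ is real analytic, and one may ask how far it
continues into $G_\C$. The answer is due to Kr\"otz \cite[Th.~5.1]{Kr}.
The purpose of this note is to give a short proof of it (see
Theorem \ref{mt} below).

\begin{thm}\label{intro} Define a $G\times K_\C$-invariant domain $D_\pi\subseteq G_\C$ by
\begin{enumerate}
\item $D_\pi=G_\C$ for $\pi$ trivial,
\item $D_\pi=\Xi^+K_\C$ for $G$ Hermitian and $\pi$ non-trivial of highest weight,
\item $D_\pi=\Xi^-K_\C$ for $G$ Hermitian and $\pi$ non-trivial of lowest weight,
\item $D_\pi=\Xi K_\C$ otherwise.
\end{enumerate}
Let $v\neq 0$ be $K$-finite. Then $f_v$ extends holomorphically to $D_\pi$,
and $D_\pi$ contains every domain $D\supset G$ to which $f_v$ extends
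holomorphically. In particular, $D_\pi$ is the unique maximal
$G\times K_\C$-invariant domain with this property.
\end{thm}

Here $\Xi\subset G_\C/K_\C$ is the crown domain and $\Xi^\pm$ are its two
companions in the Hermitian case. Note that $D$ need not be invariant.

The proof in \cite{Kr} starts from the extension theorem of Kr\"otz and
Stanton \cite{KSI,KSII} and the properness theorem of Kr\"otz and Opdam
\cite[Th.~4.3]{KO}, and then studies the domains with proper $G$-action.
This takes the orbit structure of $\partial\Xi$ from \cite{FH}, unipotent
models of $\Xi$ and $\Xi^\pm$, the classification of real simple Lie
algebras, and a reduction to the case of $\Sl(2,\R)$ settled in \cite{KO}.
Liu and Parthasarathy \cite{LP} follow the same route for uniformly bounded
representations.

We use none of these results. The main observation is that in case (iv)
some tensor power of $\pi$ has a non-zero $K$-fixed vector. If $f_v$ continues
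across a boundary point, then so does the orbit map of this vector. But that map is
right $K_\C$-invariant, so it is determined by its values on the
imaginary directions $\exp(iY)$, and there the Howe--Moore theorem gives a
contradiction. To keep the work in view we also prove the extension to
$\Xi K_\C$, from an estimate for the Casimir operator. A reader who takes
this extension for granted, as \cite{Kr} does, may skip Subsection \ref{crown}.
Apart from standard structure theory we rely only on the classical facts
(AG), (HC) and (HM) stated in Section \ref{notation}.

Several ideas are borrowed. Obtaining properness from the decay of matrix
coefficients goes back to \cite{KO} (see also \cite{LP}), and the doubling
identity (\ref{double}) to \cite{KSI}. Maximality of the crown for spherical
functions was shown in \cite[Th.~5.1]{KOS}. That the Casimir equation
forces extension to the crown was found by Kr\"otz and Schlichtkrull
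\cite{KSch}, using Zerner's theorem, and was applied to orbit maps by Simon
\cite{Si}. Our version replaces the PDE theory by an induction in the style
of Nelson \cite{N}. I have not found the reduction by tensor powers in the
literature on this problem.

\section{Notation}\label{notation}

As in \cite{Kr}, the group $G$ is contained in its universal complexification
$G_\C$, which is simply connected. Let $\gf=\kf\oplus\pf$ be the Cartan
decomposition and $\theta$ the Cartan involution. We write $W\mapsto\overline W$
for the conjugation of $\gf_\C$ with respect to $\gf$, and $|\cdot|$ for the
Hermitian norm on $\gf_\C$ given by the Killing form and $\theta$.
Put $X_\C=G_\C/K_\C$, with base point $x_0$. For $D\subseteq X_\C$ we denote
its preimage in $G_\C$ by $DK_\C$.

The set
$$\hat\Omega=\{Y\in\pf\mid \spec(\ad Y)\subset(-\pi/2,\pi/2)\}$$
is the open ball of radius $\pi/2$ in $\pf$ for the operator norm of $\ad Y$.
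The {\it crown domain} is $\Xi=G\exp(i\hat\Omega)\cdot x_0$. By Akhiezer and
Gindikin \cite{AG} (see also \cite[Sect.~2.1]{KO}) it is open, and
$[g,Y]\mapsto g\exp(iY)\cdot x_0$ is a diffeomorphism from
$G\times_K\hat\Omega$ onto it. Equivalently:

\begin{itemize}
\item[(AG)] The map $(S,Y,k)\mapsto\exp(S)\exp(iY)k$ is a diffeomorphism from
$\pf\times\hat\Omega\times K_\C$ onto the open set $\Xi K_\C$.
\end{itemize}

We need just one fact about the boundary. If $Y\in\partial\hat\Omega$, then
\begin{equation}\label{bd}
e^{i\ad Y}Z=iS\qquad\hbox{for some non-zero } Z\in\kf,\ S\in\pf\, .
\end{equation}
Indeed, the spectrum of $\ad Y$ is symmetric and hence contains $\pi/2$.
Write an eigenvector as $Z+S$ with $Z\in\kf$ and $S\in\pf$. Then
$[Y,Z]=\frac\pi2S$ and $[Y,S]=\frac\pi2Z$, which gives (\ref{bd}).

\subsection{Hermitian groups}

See \cite[Sect.~VII.9]{Kn} for the following. If $G$ is not Hermitian, then $K$ is
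connected and semisimple. If $G$ is Hermitian, then $K/[K,K]$ is a circle and
$\pf_\C=\pf^+\oplus\pf^-$, where $\pf^\pm$ is the $\pm1$-eigenspace of $\ad Z_0$ for a
central element $Z_0\in i\kf$. The subgroups $P^\pm=\exp\pf^\pm$ are vector
groups, and $Q^\pm=K_\C\ltimes P^\pm$ are closed subgroups of $G_\C$ with
$$G\cap Q^\pm=K,\qquad \gf+\qf^\pm=\gf_\C\, .$$
The domain $\Xi^\pm$ consists of those points of $X_\C$ whose image in the flag
variety $G_\C/Q^\pm$ lies in the open orbit $GQ^\pm/Q^\pm$. In other words,
$$\Xi^\pm K_\C=GQ^\pm\, .$$

\subsection{Representations}

Throughout, $(\pi,\H)$ is irreducible and unitary. We write $\H^\infty$ for its
smooth vectors, $\H_K$ for its $K$-finite vectors, and $Wu$ for the derived
action. Inner products are linear in the first variable, so that
$\la Wu,u'\ra=-\la u,\overline Wu'\ra$ for $W\in\gf_\C$ and smooth $u,u'$.
As in \cite{Kr}, we say that $\pi$ is of {\it highest}, resp.\ {\it lowest}, {\it weight} if
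$G$ is Hermitian and $\pf^+$, resp.\ $\pf^-$, acts locally finitely on $\H_K$.
We use the theorems of Harish-Chandra (see \cite[Ch.~3]{W}) and of Howe and
Moore \cite{HM}:

\begin{itemize}
\item[(HC)] $\H_K$ consists of analytic vectors and is an irreducible
$\U(\gf_\C)$-module. The Casimir element acts on $\H^\infty$ by a scalar.
\item[(HM)] If $\pi$ is non-trivial, then its matrix coefficients vanish at infinity.
\end{itemize}

\section{Remarks on analytic continuation}

For $w\in\H_K$ we view $f_w$ as a holomorphic germ at $1\in G_\C$.
If it continues analytically along a path from $1$ to $z$, then we write
$\pi(z)w$ for the value reached at $z$. The path will be clear from the context.

\begin{lem}\label{cont} Let $\gamma$ be a path in $G_\C$ from $1$ to $z$. Suppose that
$f_v$ continues along $\gamma$ for one non-zero $v\in\H_K$. Then so does $f_w$ for
every $w\in\H_K$. The linear map $\pi(z):\H_K\to\H$ is injective, takes values in
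$\H^\infty$, and satisfies
\begin{equation}\label{int}
\pi(z)Ww=(\Ad(z)W)\,\pi(z)w\qquad(W\in\gf_\C,\ w\in\H_K)\, .
\end{equation}
\end{lem}

\begin{proof} By (HC) we have $w=Av$ for some $A\in\U(\gf_\C)$. Applying the
left invariant holomorphic differential operator $A$ to the continuation of
$f_v$, we obtain a continuation of $f_w$. It follows also that the Taylor series at $z$ is
\begin{equation}\label{taylor}
f_w(z\exp W)=\sum_{m\geq0}\frac1{m!}\,\pi(z)W^mw\, .
\end{equation}
For $g$ in a small neighborhood of $1$ in $G$, the identity
$f_w(gz')=\pi(g)f_w(z')$ holds for $z'$ near $1$ and persists along $\gamma$.
Hence $\pi(z)w$ is a smooth vector. Differentiating in $g$ and using holomorphy, we get
$$W\pi(z)w=\frac d{dt}\Big|_{t=0}f_w(\exp(tW)z)\qquad(W\in\gf_\C)\, .$$
As $\exp(t\Ad(z)W)z=z\exp(tW)$, this gives (\ref{int}).

By (\ref{int}) the kernel of $\pi(z)$ is a submodule of $\H_K$. If it were all
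of $\H_K$, then $f_v$ would vanish by (\ref{taylor}). So it is zero.
\end{proof}

\begin{lem}\label{proper} Let $(\rho,\E)$ be a unitary representation of $G$ whose
matrix coefficients vanish at infinity. If $u_n\to u$ and $\rho(g_n)u_n\to u'\neq0$
in $\E$, then $(g_n)$ has a convergent subsequence.
\end{lem}

\begin{proof} We have $\la\rho(g_n)u,u'\ra\to\|u'\|^2\neq0$. \end{proof}

\section{Holomorphic extension}

The aim of this section is to extend $f_v$ to $D_\pi$.

\subsection{The crown}\label{crown}

For $z\in G_\C$, $u\in\H^\infty$ and $\lf\in\{\kf,\gf\}$ put
$$\nu_\lf(z,u)=\max\{\|(\Ad(z)W)u\|\mid W\in\lf_\C,\ |W|\leq1\}\, .$$
Over the crown, the derivatives along $\kf$ control all derivatives:

\begin{lem}\label{est} For every compact set $C\subset\Xi K_\C$ there is $c>0$ with
$$\nu_\gf(z,u)\leq c\,\big(\|u\|+\nu_\kf(z,u)\big)\qquad(z\in C,\ u\in\H^\infty)\, .$$
\end{lem}

\begin{proof} The constants implied in $\lesssim$ depend only on $C$ and $\pi$.
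By (AG) we have $z=g\exp(iY)k$ with $g\in G$ and with $Y,k$ in compact subsets of
$\hat\Omega$ and $K_\C$. The factor $g$ is removed by replacing $u$ with
$\pi(g)^{-1}u$, and $k$ changes $\nu_\gf$ and $\nu_\kf$ only by bounded factors. So let
$z=\exp(iY)$. Then $\nu_\gf(z,u)\lesssim\nu:=\nu_\gf(1,u)$.

Let $Z\in\kf$ with $|Z|\leq1$. Then $\Ad(z)Z=A+iB$, where $A=\cos(\ad Y)Z\in\kf$ and
$B=\sin(\ad Y)Z\in\pf$. Since $A$ and $B$ act skew-symmetrically,
$$\|(A+iB)u\|^2=\|Au\|^2+\|Bu\|^2-i\la[A,B]u,u\ra\, .$$
Thus $\|Au\|^2\lesssim\nu_\kf(z,u)^2+\nu\|u\|$. As $Y$ stays in a compact subset of
$\hat\Omega$, the operator $\cos(\ad Y)$ on $\kf$ has a uniformly bounded inverse. Hence
$$\nu_\kf(1,u)^2\lesssim\nu_\kf(z,u)^2+\nu\|u\|\, .$$
Let $(Z_j)$ and $(S_j)$ be orthonormal bases of $\kf$ and $\pf$. The Casimir element
$\sum S_j^2-\sum Z_j^2$ acts by a scalar $\kappa$, so
$\sum\|S_ju\|^2=\sum\|Z_ju\|^2-\kappa\|u\|^2$. Altogether
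$$\nu^2\lesssim\|u\|^2+\nu_\kf(z,u)^2+\nu\|u\|\, ,$$
and therefore $\nu\lesssim\|u\|+\nu_\kf(z,u)$.
\end{proof}

\begin{prop}[Kr\"otz--Stanton]\label{ext} For all $v\in\H_K$ the map $f_v$ extends
holomorphically to $\Xi K_\C$.
\end{prop}

\begin{proof} Let $v\neq0$ and let $V$ be the span of $\pi(K)v$. Choose $b>0$ with
$$|[Z,W]|\leq b|Z||W|,\quad \|Zw\|\leq b|Z|\|w\|\qquad(Z\in\kf_\C,\ W\in\gf_\C,\ w\in V)\, .$$
Let $\gamma$ be a path in $\Xi K_\C$ starting at $1$, and let $c$ be the constant of
Lemma \ref{est} for its image. Suppose that $f_v$ has been continued along $\gamma$
up to $z=\gamma(t)$. For $m\geq0$ put
$$a_m=\max\|\pi(z)W_1\cdots W_mw\|\, ,$$
the maximum being over $W_j\in\gf_\C$ and $w\in V$ of norm at most one.
For $Z\in\kf_\C$ we have
$$ZW_1\cdots W_mw=\sum_{j=1}^mW_1\cdots[Z,W_j]\cdots W_mw+W_1\cdots W_mZw\, .$$
So by (\ref{int}) the vector $u=\pi(z)W_1\cdots W_mw$ satisfies
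$\nu_\kf(z,u)\leq b(m+1)a_m$. Now Lemma \ref{est} and (\ref{int}) give
$$a_{m+1}\leq r^{-1}(m+1)\,a_m,\qquad r^{-1}:=c(1+b)\, .$$
Hence $a_m\leq r^{-m}m!\,a_0$, and the series (\ref{taylor}) for $f_v$ converges
locally uniformly on $\{|W|<r\}$. Since $r$ does not depend on $t$, finitely many steps
continue $f_v$ along all of $\gamma$.

By (AG), $K$ is a deformation retract of $\Xi K_\C$. Continuation along a loop in
$K$ returns $f_v$ to itself, since $f_v$ is real analytic on $G$. The monodromy
theorem completes the proof.
\end{proof}

\subsection{Hermitian groups}

\begin{prop}\label{hw} Let $\pi$ be of highest weight and $v\in\H_K$. Then
$V=\U(\qf^+)v$ is a finite dimensional holomorphic $Q^+$-module, and
$$f_v(gq)=\pi(g)(q\cdot v)\qquad(g\in G,\ q\in Q^+)$$
defines a holomorphic extension of $f_v$ to $GQ^+$. The same holds for lowest
weight and $Q^-$.
\end{prop}

\begin{proof} The space $V=\U(\pf^+)\U(\kf_\C)v$ is finite dimensional by hypothesis.
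The actions of $K$ and $\pf^+$ on it extend to a holomorphic action of
$K_\C\ltimes P^+$. For $w\in V$ set $f_w(gq)=\pi(g)(q\cdot w)$. This is well defined
because $G\cap Q^+=K$. It is smooth because $G\times Q^+\to GQ^+$ is a submersion.
Its differential at $1$ is $W\mapsto Ww$ on $\gf$ and on $\qf^+$, hence on
$\gf+\qf^+=\gf_\C$, and so it is complex linear. By $f_w(gzq)=\pi(g)f_{q\cdot w}(z)$
the differential is complex linear at every point.
\end{proof}

\section{Maximal domains}

Two preparations are needed before we turn to the main result. The first
produces a $K$-fixed vector, and the second treats the orbit map of such a vector.

\begin{lem}\label{fixed} Suppose that $\pi$ is neither of highest nor of lowest
weight. Then for some $d\geq1$ the algebraic tensor power $\H_K^{\otimes d}$
contains a non-zero $K$-fixed vector.
\end{lem}

\begin{proof} Every non-zero finite dimensional $K$-submodule $V\subset\H_K$ gives
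a $K$-stable line
$$L(V)=\textstyle\bigwedge^{\dim V}V\subset\H_K^{\otimes\dim V}\, .$$
If $G$ is not Hermitian, then $K$ has no non-trivial character and we are done.

Let $G$ be Hermitian. Then $Z_0$ is diagonalizable on $\H_K$ with real eigenvalues,
and $\pf^\pm$ shifts them by $\pm1$. If no eigenvalue were positive, then $\pf^+$ would
act locally nilpotently and $\pi$ would be of highest weight. So there is a positive
eigenvalue, and likewise a negative one. Choose $V_+$ and $V_-$ inside the
corresponding eigenspaces. The character group of $K$ is infinite cyclic. Thus $K$
acts on $L(V_+)$ and $L(V_-)$ by $\chi^a$ and $\chi^{-b}$, for a generator $\chi$ and
integers $a,b>0$. It then fixes $L(V_+)^{\otimes b}\otimes L(V_-)^{\otimes a}$ pointwise.
\end{proof}

\begin{lem}\label{sph} Let $(\rho,\E)$ be a unitary representation of $G$ whose
matrix coefficients vanish at infinity. Let $F:\Xi K_\C\to\E\setminus\{0\}$ be
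holomorphic with
$$F(gzk)=\rho(g)F(z)\qquad(g\in G,\ z\in\Xi K_\C,\ k\in K_\C)\, .$$
If $z_n\in\Xi K_\C$ converges to $z\in G_\C$ and $F(z_n)$ converges to a non-zero
vector, then $z\in\Xi K_\C$.
\end{lem}

\begin{proof} Write $z_n=g_n\exp(iY_n)k_n$ with $g_n\in G$, $Y_n\in\hat\Omega$, $k_n\in K_\C$, and put
$$\xi=F(1),\qquad u_n=F(\exp(iY_n))\, .$$
Then $F(z_n)=\rho(g_n)u_n$, so $(u_n)$ is bounded. Passing to a subsequence, we
may assume that $Y_n\to Y$ in $\pf$ and that $u_n\to u$ weakly.

We first show that $\la u,\xi\ra>0$. The identity
$$\la F(\exp(2\zeta Y_n)),\xi\ra=\la F(\exp(\zeta Y_n)),F(\exp(-\bar\zeta Y_n))\ra$$
holds for real $\zeta$, and both sides are holomorphic near the strip
$|\operatorname{Im}\zeta|\leq\frac12$. At $\zeta=i/2$ it reads
\begin{equation}\label{double}
\la u_n,\xi\ra=\|F(\exp(iY_n/2))\|^2\, .
\end{equation}
Since $Y/2\in\hat\Omega$, we get $\la u,\xi\ra=\|F(\exp(iY/2))\|^2>0$.

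Next we show that $Y\in\hat\Omega$. Otherwise take $Z,S$ as in (\ref{bd}) and put
$W_n=e^{i\ad Y_n}Z$, so that $W_n\to iS$. The equivariance and holomorphy of $F$
show that $u_n$ is a smooth vector and that
$$W_nu_n=\frac d{dt}\Big|_{t=0}F(\exp(iY_n)\exp(tZ))=0\, .$$
Hence $\la u_n,\overline{W_n}\eta\ra=0$ for every smooth $\eta\in\E$, and in the limit
$\la u,S\eta\ra=0$. Taking $\eta=\rho(\exp tS)\xi$, we see that
$t\mapsto\la u,\rho(\exp tS)\xi\ra$ is constant. It is positive at $t=0$, and it tends
to zero as $t\to\infty$ because $0\neq S\in\pf$. This is a contradiction.

So $Y\in\hat\Omega$, and $u_n\to F(\exp(iY))$ in norm. By Lemma \ref{proper} we may
assume that $g_n\to g\in G$. Then $k_n$ converges in the closed subgroup $K_\C$, and
$z\in g\exp(iY)K_\C\subset\Xi K_\C$.
\end{proof}

We can now prove the main result, in a form which also covers multivalued continuation.

\begin{thm}\label{mt} Let $v\in\H_K$ be non-zero and let $D_\pi$ be as in
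Theorem \ref{intro}. Then $f_v$ extends holomorphically to $D_\pi$, and every path
from $1$ along which $f_v$ continues analytically lies in $D_\pi$.
\end{thm}

\begin{proof} There is nothing to prove for trivial $\pi$, so let $\pi$ be non-trivial.
The extension to $D_\pi$ is given by Propositions \ref{ext} and \ref{hw}.

Suppose that $f_v$ continues along a path which starts at $1$ and leaves $D_\pi$. Stop
the path at its first point $z\notin D_\pi$, and choose earlier points $z_n\in D_\pi$
whose parameters tend to that of $z$. By Lemma \ref{cont}, the map $\pi(z)$ is
defined and injective on $\H_K$, and
\begin{equation}\label{conv}
\pi(z_n)w\to\pi(z)w\qquad(w\in\H_K)\, .
\end{equation}
We show that $z\in D_\pi$ after all.

Let $\pi$ be of highest weight. Write $z_n=g_nq_n$ with $g_n\in G$ and $q_n\in Q^+$. Then
$$\pi(g_n)(q_n\cdot v)=\pi(z_n)v\to\pi(z)v\neq0\, .$$
So $(q_n\cdot v)$ is a bounded sequence in the finite dimensional space $\U(\qf^+)v$,
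and we may assume that it converges. By (HM) and Lemma \ref{proper} we may assume
that $g_n\to g\in G$. As $Q^+$ is closed, $z\in gQ^+\subset D_\pi$. The lowest weight
case is the same with $Q^-$.

In the remaining case take a $K$-fixed vector $0\neq\xi\in\H_K^{\otimes d}$ from
Lemma \ref{fixed}, and let $\rho=\pi^{\otimes d}$ act on the Hilbert tensor power.
Its matrix coefficients are uniform limits of sums of products of matrix coefficients
of $\pi$, so they vanish at infinity by (HM). The map
$$F(z')=\pi(z')^{\otimes d}\xi\qquad(z'\in\Xi K_\C)$$
is holomorphic and equals $\rho(g)\xi$ at $g\in G$. By the identity theorem it
satisfies $F(gz'k)=\rho(g)F(z')$ for $g\in G$ and $k\in K_\C$. An algebraic tensor power of an injective linear map is
injective. Hence $F$ has no zeros, and by (\ref{conv})
$$F(z_n)\to\pi(z)^{\otimes d}\xi\neq0\, .$$
Lemma \ref{sph} gives $z\in\Xi K_\C=D_\pi$.
\end{proof}

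Theorem \ref{intro} follows. If $f_v$ extends holomorphically to a domain
$D\supset G$, then it continues along every path in $D$ starting at $1$, and so
$D\subseteq D_\pi$.

\begin{rem} Unitarity is used in (HM), in Lemmas \ref{proper}, \ref{est} and
\ref{sph}, and in the bound for $q_n\cdot v$. The problem posed at the end of
\cite{Kr}, on general admissible Banach representations, is not addressed here.
\end{rem}

\end{document}
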